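\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\z{{(z,z')}}
\newcommand\zzz{{(z+1,z'+1)}}
\newcommand\wt{\widetilde}
\newcommand\PPsi{\overline\Psi}
\newcommand\const{\operatorname{const}}
\newcommand\Span{\operatorname{Span}}
\newcommand\tr{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Palm hierarchy for the gamma kernels]
{A short proof of the Palm hierarchy for determinantal point processes with gamma kernels}
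\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^\z$ be the determinantal measure with the gamma kernel. Bufetov and Olshanski proved that its one-point reduced Palm measures are absolutely continuous with respect to $M^\zzz$, with normalized multiplicative functionals as densities.

We give a short proof of this theorem for all admissible parameters. It requires no description of the range of the kernel, no hypergeometric summation and no regularized determinants. The symmetry $z\leftrightarrow z'$ and the Fredholm alternative reduce the theorem to the expansion of a finite determinant along one row.

The argument also proves that the density is an almost surely convergent infinite product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Determinantal measures}

Let $\Z':=\Z+\frac12$ and $\Om:=\{0,1\}^{\Z'}$. We view a configuration $\om\in\Om$ both as a subset of $\Z'$ and as its indicator function $\om(x)$. Let $H$ be a closed subspace of the complex Hilbert space $\ell^2(\Z')$, and let $\Pi(x,y)$ be the matrix, in the standard basis $\{e_x\}$, of the orthogonal projection onto $H$. There is a unique probability measure $M[H]$ on $\Om$ such that
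\begin{equation}\label{eq:det}
M[H]\{\om:\om\supseteq S\}=\det[\Pi(x,y)]_{x,y\in S}
\quad\text{for all finite $S\subset\Z'$};
\end{equation}
see \cite{Ly}. Measures of this form will be called \emph{projection measures}.

\subsection{The gamma kernel measures}

Borodin and Olshanski \cite{BO} obtained a family of projection measures $M^\z$ as limits of measures on partitions. Their kernels $K^\z(x,y)$, the \emph{gamma kernels}, are written out in Section \ref{sect2}. We take two things from the literature on these kernels: the explicit formula, and the fact that it defines an orthogonal projection. Both are also inputs of the original proof of the theorem to which we now turn.

\subsection{Reduced Palm measures and the main result}

Fix $p\in\Z'$. The \emph{reduced Palm measure} $M^\z(p)$ is the law of $\om\setminus\{p\}$ under $M^\z$, given that $p\in\om$. Put
\begin{equation}\label{eq:a}
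a(x):=\frac{(x-p)^2}{(x+z+\frac12)(x+z'+\frac12)}.
\end{equation}
The main theorem of Bufetov and Olshanski \cite[Theorem 7.7]{BuO} says that $M^\z(p)$ can be obtained from $M^\zzz$ by conditioning on a hole at $p$ and multiplying by a normalized version of the product $\prod_{x\in\om}a(x)$. The purpose of this note is to give a simpler proof. The precise statement is Theorem \ref{thm:main}. It includes the existence of the normalized product, as well as an explicit formula for it, which is stated without proof in \cite[Remark 7.8]{BuO}. (All references to \cite{BuO} are to the arXiv version.)

\subsection{The method and earlier work}

Let $L$ and $L_+$ be the ranges of $K^\z$ and $K^\zzz$. As in \cite{BuO}, the theorem rests on the following fact: multiplication by a square root $\phi$ of $a$ maps $L_+$ onto the space of functions in $L$ that vanish at $p$. In \cite{BuO} this is read off from explicit spanning systems of $L$ and $L_+$. Their construction uses a series expansion of the kernel, Dougall's formula, asymptotics of the gamma function, and a separate completeness proof for real parameters.

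We keep only one identity, the case $m=1$ of \cite[Corollary 3.4]{BuO}, and check it directly. It shows that $VL_+$ is a hyperplane in $L$ for an elementary function $V$, which is the case $m=1$ of \cite[Theorem 4.1]{BuO}. Our main observation is that exchanging $z$ and $z'$ preserves $L$ and $L_+$ but replaces $V$ by $V^{-1}$, and that for $z\ne z'$ the function $\phi$ is a linear combination of $V$ and $V^{-1}$. Hence $\phi L_+\subset L$. Since $\phi-V$ vanishes at infinity, the Fredholm alternative shows that $\phi L_+$ is again a hyperplane.

To pass from subspaces to measures, \cite{BuO} computes the kernels of two conditional measures and proves, by means of Hilbert--Carleman determinants, a case of Bufetov's theorem on multiplicative functionals \cite{Bu}. We replace these steps by a single identity between finite determinants, followed by a passage to the limit. Finite-dimensional approximation, by orthogonal polynomial ensembles, was used by Bufetov for the Palm hierarchies of the Bessel and confluent hypergeometric kernels \cite{Bu-Bessel}, \cite{Bu-CH}, and by Lazag for Christoffel deformations and Palm measures of random partitions \cite{La}. Here the approximating subspaces are built from an arbitrary basis of $L_+$.

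The centering of the functionals and the Cauchy--Schwarz argument in Section \ref{sect4} come from \cite{Bu} and \cite[Proposition 6.5]{BuO}. A continuity property related to Proposition \ref{prop:W}(ii) appears in \cite[Section 7]{Ol-2020}. Everything we need of this is proved below.

\section{Preliminaries}\label{sect2}

\subsection{Finite-dimensional approximation}

A \emph{cylinder function} on $\Om$ is a function of finitely many coordinates. Weak convergence of probability measures on $\Om$ amounts to convergence of the expectations of all cylinder functions. We recall two standard facts, cf.\ \cite{Ly}.

\begin{lemma}\label{lem:finite}
{\rm(i)} If $H$ has a basis $f_1,\dots,f_N$, then $M[H]$ is carried by the $N$-point configurations, and the mass of $\{x_1,\dots,x_N\}$ is proportional to $|\det[f_j(x_i)]|^2$.

{\rm(ii)} If $H_1\subset H_2\subset\cdots$ are closed subspaces whose union is dense in $H$, then $M[H_N]\to M[H]$ weakly.
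\end{lemma}

\begin{proof}
(i) The minors of $\Pi$ of order $N+1$ vanish, so $|\om|\le N$ almost surely. Since $\E|\om|=\tr\Pi=N$, we have $|\om|=N$ almost surely. The mass in question is therefore $\det[\Pi(x_i,x_j)]$. For an orthonormal basis this equals $|\det[f_j(x_i)]|^2$, and a change of basis contributes a constant factor.

(ii) The projections converge strongly, so the probabilities \eqref{eq:det} converge. The indicators of the events $\{\om\supseteq S\}$ span the cylinder functions.
\end{proof}

\subsection{The gamma kernel $K^\z(x,y)$}

\begin{definition}
A pair $\z$ is \emph{admissible} if either $z'=\bar z\in\C\setminus\Z$, or $z$ and $z'$ both lie in a real interval $(\ell,\ell+1)$ with $\ell\in\Z$.
\end{definition}

Fix such a pair. For $x\in\Z'$ put
$$
u(x):=x+z+\tfrac12,\qquad v(x):=x+z'+\tfrac12,
$$
and note that
\begin{equation}\label{eq:uv}
v(x)u(y)-u(x)v(y)=(z-z')(x-y).
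\end{equation}
By admissibility, $uv>0$ and $\Gamma(u)\Gamma(v)>0$ on $\Z'$. All square roots below are positive. Set
$$
A:=\frac{\Gamma(u)}{\sqrt{\Gamma(u)\Gamma(v)}},\qquad
C:=\frac{(z-z')\sin(\pi z)\sin(\pi z')}{\pi\sin(\pi(z-z'))},
$$
with $C:=\pi^{-2}\sin^2(\pi z)$ if $z=z'$. We have $C>0$, because $\sin(\pi z)\sin(\pi z')>0$ and $z-z'$ is either purely imaginary or lies in $(-1,1)$.

For $z\ne z'$ the gamma kernel is
\begin{equation}\label{eq:K}
K^\z(x,y):=\frac{C}{z-z'}\times
\begin{cases}
\dfrac1{x-y}\left(\dfrac{A(x)}{A(y)}-\dfrac{A(y)}{A(x)}\right), & x\ne y,\\[3ex]
\psi(u(x))-\psi(v(x)), & x=y,
\end{cases}
\end{equation}
where $\psi=\Gamma'/\Gamma$. For $z=z'$ it is defined by continuity; thus it is the entrywise limit of $K^{(z+i\varepsilon,z-i\varepsilon)}$ as $\varepsilon\downarrow0$. Exchanging $z$ and $z'$ preserves $C$ and inverts $A$, so that
\begin{equation}\label{eq:sym}
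K^\z=K^{(z',z)}.
\end{equation}

The one result on this kernel that we quote is the following \cite[Theorem 5.6]{BO}, \cite[\S4]{Ol-2008}: \emph{for every admissible pair, $K^\z(x,y)$ is the matrix of an orthogonal projection in $\ell^2(\Z')$.}

We denote this projection by $K$ and its range by $L$, and we set $M=M^\z:=M[L]$. The same objects for the admissible pair $\zzz$ are denoted by $K_+$, $L_+$, $M_+$. Functions on $\Z'$ are identified with the corresponding multiplication operators.

\section{The projections $K^\z$}\label{sect3}

\subsection{A rank one relation}

Introduce the nowhere vanishing functions
$$
V:=\frac{v}{\sqrt{uv}},\qquad g:=\frac1{uA},\qquad h:=\frac{CA}{v}.
$$
Both $V$ and $V^{-1}=u/\sqrt{uv}$ are bounded on $\Z'$.

\begin{lemma}\label{lem:rank}
For all $x,y\in\Z'$,
\begin{equation}\label{eq:rank}
K(x,y)-\frac{V(x)}{V(y)}\,K_+(x,y)=g(x)h(y).
\end{equation}
\end{lemma}

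\begin{proof}
By continuity we may assume $z\ne z'$. The shift $\z\to\zzz$ preserves $C$. Since $\Gamma(s+1)=s\Gamma(s)$, it replaces $A$ by $A/V$. So for $x\ne y$ the left-hand side of \eqref{eq:rank} equals
$$
\frac{C}{(z-z')(x-y)}\,\frac{A(y)}{A(x)}\left(\frac{V(x)^2}{V(y)^2}-1\right)
=\frac{A(y)}{A(x)}\,\frac{C}{u(x)v(y)},
$$
where we used $V^2=v/u$ and \eqref{eq:uv}. For $x=y$ the relation $\psi(s+1)=\psi(s)+1/s$ shows that it equals
\[
\frac{C}{z-z'}\left(\frac1{v(x)}-\frac1{u(x)}\right)=\frac{C}{u(x)v(x)}.\qedhere
\]
\end{proof}

The next proof uses the classical fact that the square of the difference of two idempotents commutes with each of them; see \cite[Chapter I, \S4.6]{Ka}.

\begin{lemma}\label{lem:V}
The space $L$ is the direct sum, not necessarily orthogonal, of\/ $\C g$ and $VL_+$. Moreover, the number
$$
t:=\sum_{x\in\Z'}\frac{C}{u(x)v(x)}
$$
is equal to $1$.
\end{lemma}

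\begin{proof}
The operator $Q:=VK_+V^{-1}$ is a bounded idempotent with range $VL_+$. By \eqref{eq:rank}, the bounded operator $R:=K-Q$ satisfies $Re_y=h(y)g$. Hence $g\in\ell^2(\Z')$, the range of $R$ is $\C g$, and $Rg=tg$. In particular $R^2=tR$. Note that $t>0$.

Since $KR^2=K-KQK=R^2K$, the operator $K$ commutes with $R$ and so preserves $\C g$. If $Kg=\lambda g$, then $Qg=(\lambda-t)g$. Both $\lambda$ and $\lambda-t$ are eigenvalues of idempotents, so they lie in $\{0,1\}$. Therefore $\lambda=t=1$, that is, $Kg=g$ and $Qg=0$.

Thus $g\in L$ and $g\notin VL_+$. The equality $Q=K-R$ now gives $VL_+\subset L$, and $K=Q+R$ gives $L\subseteq VL_++\C g$.
\end{proof}

\begin{corollary}\label{cor:rho}
For every admissible pair, the function $\rho(x):=K(x,x)$ satisfies $0<\rho(x)<1$ and
$$
\rho(x)=O(x^{-1})\quad(x\to+\infty),\qquad
1-\rho(x)=O(|x|^{-1})\quad(x\to-\infty).
$$
In particular, $\dim L=\tr K=\infty$.
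\end{corollary}

\begin{proof}
We have $K_+(x,x)=\rho(x+1)$ by \eqref{eq:K}, so \eqref{eq:rank} gives $\rho(x)-\rho(x+1)=C/(u(x)v(x))$. These positive differences add up to $t=1$, while $0\le\rho\le1$. Hence $\rho(+\infty)=0$, $\rho(-\infty)=1$, and
$$
\rho(x)=\sum_{y\ge x}\frac{C}{u(y)v(y)},\qquad
1-\rho(x)=\sum_{y<x}\frac{C}{u(y)v(y)}.
$$
The terms of these series are positive and of order $y^{-2}$.
\end{proof}

\subsection{The link between $L$ and $L_+$ at a point $p$}

Fix $p\in\Z'$ and set
$$
\phi(x):=\frac{x-p}{\sqrt{u(x)v(x)}}.
$$
This function is real and bounded, it vanishes only at $p$, and $\phi^2=a$.

\begin{proposition}\label{prop:phi}
The map $T_\phi(\lambda,f):=\lambda g+\phi f$ is a bounded linear bijection of\/ $\C\oplus L_+$ onto $L$.
\end{proposition}

\begin{proof}
\emph{Step} 1. We show that $\phi L_+\subseteq L$. By Lemma \ref{lem:V}, $VL_+\subset L$. Exchanging $z$ and $z'$ replaces $V$ by $V^{-1}$ and, by \eqref{eq:sym}, changes neither $L$ nor $L_+$. Hence $V^{-1}L_+\subset L$ as well. Taking $y=p$ in \eqref{eq:uv}, we get
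$$
(z-z')\,\phi=u(p)\,V-v(p)\,V^{-1},
$$
which settles the case $z\ne z'$.

For $z=z'$, write the inclusion for the pair $(z+i\varepsilon,z-i\varepsilon)$ in the form $K\phi K_+=\phi K_+$, and let $\varepsilon\downarrow0$. The functions $\phi$ converge uniformly. The projections converge entrywise, hence weakly, and orthogonal projections that converge weakly to an orthogonal projection converge strongly. So the equality holds in the limit.

\smallskip
\emph{Step} 2. By Lemma \ref{lem:V}, the map $T_V(\lambda,f):=\lambda g+Vf$ is an invertible operator from $\C\oplus L_+$ to $L$. By Step 1, $T_\phi$ acts between the same spaces. The difference $T_\phi-T_V$ is compact, because the function $\phi-V=-v(p)/\sqrt{uv}$ tends to $0$ at infinity. By the Fredholm alternative, it suffices to check that $T_\phi$ is injective.

Suppose $\lambda g+\phi f=0$. Evaluating at $p$ gives $\lambda=0$, so $f$ is a multiple of $e_p$. But $e_p\notin L_+$, since $K_+(p,p)<1$ by Corollary \ref{cor:rho}. Hence $f=0$.
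\end{proof}

\section{Multiplicative functionals}\label{sect4}

\subsection{A moment bound}

On the set $\Z'(p):=\Z'\setminus\{p\}$ the function \eqref{eq:a} is positive, and $a(x)=1+O(|x|^{-1})$. For $Y\subseteq\Z'(p)$ put
$$
\delta(Y):=\sum_{x\in Y}\bigl(a(x)^2-1-2\log a(x)\bigr).
$$
The terms are nonnegative and are $O(x^{-2})$, so $\delta(\Z'(p))<\infty$.

For a projection measure $\mu$ and a finite set $Y\subset\Z'(p)$, define
$$
\rho_\mu(x):=\E_\mu(\om(x)),\qquad
W^\mu_Y(\om):=\prod_{x\in Y}a(x)^{\om(x)-\rho_\mu(x)}.
$$

\begin{lemma}\label{lem:moment}
We have $\E_\mu(W_Y^\mu)\ge1$ and $\E_\mu\bigl((W_Y^\mu)^2\bigr)\le e^{\delta(Y)}$.
\end{lemma}

\begin{proof}
The first bound is Jensen's inequality, since $\log W_Y^\mu$ has mean zero.

Let $\Pi_Y$ be the $Y\times Y$ block of the projection defining $\mu$, so that $0\le\Pi_Y\le1$. Let $D$ be the diagonal matrix with entries $a(x)^2-1$, $x\in Y$. The Hermitian matrix $B:=\Pi_Y^{1/2}D\,\Pi_Y^{1/2}$ satisfies $B\ge-\Pi_Y\ge-1$. Write $a(x)^{2\om(x)}=1+(a(x)^2-1)\om(x)$, expand the product, and apply \eqref{eq:det}. This gives
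$$
\E_\mu\Bigl(\prod_{x\in Y}a(x)^{2\om(x)}\Bigr)=\det(1+D\Pi_Y)=\det(1+B)\le e^{\tr B},
$$
because $0\le1+s\le e^s$ for every eigenvalue $s$ of $B$. Here $\tr B=\sum_{x\in Y}(a(x)^2-1)\rho_\mu(x)$. It remains to multiply by $\prod_{x\in Y}a(x)^{-2\rho_\mu(x)}$ and use $\rho_\mu\le1$.
\end{proof}

\subsection{Regularized products}

Fix finite sets $X_1\subset X_2\subset\cdots$ with union $\Z'(p)$, and abbreviate $W_n^\mu:=W_{X_n}^\mu$.

\begin{proposition}\label{prop:W}
Let $\mu$ be a projection measure.

{\rm(i)} The functions $W_n^\mu$ converge in $L^1(\Om,\mu)$ to a function $W^\mu$.

{\rm(ii)} If projection measures $\mu_N$ converge weakly to $\mu$, then $\E_{\mu_N}(GW^{\mu_N})\to\E_\mu(GW^\mu)$ for every cylinder function $G$.

{\rm(iii)} Suppose that $\om_0\in\Om$ satisfies $\sum_{x\ne p}|\log a(x)|\,|\rho_\mu(x)-\om_0(x)|<\infty$. Then, $\mu$-almost surely,
$$
W^\mu(\om)=\const\cdot\prod_{x\ne p}a(x)^{\om(x)-\om_0(x)},
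$$
where the constant is positive and the product converges absolutely to a positive number.
\end{proposition}

\begin{proof}
(i) Let $m>n$ and $Y:=X_m\setminus X_n$, so that $W_m^\mu-W_n^\mu=W_n^\mu(W_Y^\mu-1)$. The two bounds of Lemma \ref{lem:moment} give $\E_\mu\bigl((W_Y^\mu-1)^2\bigr)\le e^{\delta(Y)}-1$. By the Cauchy--Schwarz inequality,
$$
\Vert W_m^\mu-W_n^\mu\Vert_{L^1(\mu)}^2\le
e^{\delta(\Z'(p))}\bigl(e^{\delta(\Z'(p)\setminus X_n)}-1\bigr).
$$
The right-hand side tends to $0$ as $n\to\infty$.

(ii) The last bound does not depend on the measure. Hence it is enough to prove the claim with $W_n$ in place of $W$, for fixed $n$. Now $GW_n^{\mu_N}$ is a fixed cylinder function multiplied by the constant $\prod_{x\in X_n}a(x)^{-\rho_{\mu_N}(x)}$, and $\rho_{\mu_N}(x)\to\rho_\mu(x)$ for each $x$. The claim follows.

(iii) Since $\om_0(x)\in\{0,1\}$, we have $\E_\mu|\om(x)-\om_0(x)|=|\rho_\mu(x)-\om_0(x)|$. So the series $\sum_{x\ne p}(\om(x)-\om_0(x))\log a(x)$ converges absolutely almost surely. Its partial sum over $X_n$ exceeds $\log W_n^\mu$ by the number $\sum_{x\in X_n}(\rho_\mu(x)-\om_0(x))\log a(x)$, which has a finite limit.
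\end{proof}

\section{A hierarchy of Palm measures}\label{sect5}

\subsection{Conditioning}

Let $\Om(p):=\{0,1\}^{\Z'(p)}$, identified with the set $\{\om\in\Om:p\notin\om\}$. We compare two probability measures on this space. The first is the reduced Palm measure $M^\z(p)$. The second, denoted by $\wt M=\wt M^\zzz(p)$, is $M_+$ conditioned on the event $p\notin\om$. Both exist by Corollary \ref{cor:rho}.

With $X_n$ as in Section \ref{sect4}, set
$$
\Psi_n(\om):=\prod_{x\in\om\cap X_n}a(x),\qquad
\PPsi_n:=\frac{\Psi_n}{\E_{\wt M}(\Psi_n)}.
$$

\subsection{The link between $M^\z(p)$ and $M^\zzz$}

\begin{theorem}[Bufetov and Olshanski]\label{thm:main}
Let $\z$ be admissible, let $p\in\Z'$, and let $a$ be given by \eqref{eq:a}. The functions $\PPsi_n$ converge in $L^1(\Om(p),\wt M)$ to a function $\PPsi$ that does not depend on the choice of the sets $X_n$, and
\begin{equation}\label{eq:main}
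M^\z(p)=\PPsi\cdot\wt M^\zzz(p).
\end{equation}
Moreover, $\PPsi$ is a positive constant multiple of
\begin{equation}\label{eq:check}
\check\Psi(\om):=\prod_{x\in\om,\;x>0}a(x)\cdot\prod_{y\notin\om,\;y<0,\;y\ne p}a(y)^{-1},
\qquad\om\in\Om(p),
\end{equation}
where both products converge absolutely to positive numbers $\wt M$-almost surely.
\end{theorem}

\begin{remark}
The limit $\PPsi$ is, by definition, the normalized multiplicative functional of \cite{BuO}. Since it is positive, the two measures in \eqref{eq:main} are equivalent. If $\check\Psi$ is extended by zero to the configurations containing $p$, then \eqref{eq:main} becomes the equality $M^\z(p)=\const\cdot\check\Psi\cdot M^\zzz$ of measures on $\Om$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step} 1. We first construct $\PPsi$. Put $W:=W^{M_+}$. We have $\log a(x)=O(|x|^{-1})$. By Corollary \ref{cor:rho} for the pair $\zzz$, Proposition \ref{prop:W}(iii) therefore applies to $M_+$ with $\om_0=\{x\in\Z':x<0\}$. It shows that, almost surely on $\Om(p)$, the products \eqref{eq:check} converge as claimed and $W=\const\cdot\check\Psi>0$.

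Since $\wt M\le\const\cdot M_+$, the convergence $W_n^{M_+}\to W$ also holds in $L^1(\Om(p),\wt M)$. As $W_n^{M_+}$ is proportional to $\Psi_n$, we obtain in this space
$$
\PPsi_n=\frac{W_n^{M_+}}{\E_{\wt M}(W_n^{M_+})}\;\longrightarrow\;
\frac{W}{\E_{\wt M}(W)}=\frac{\check\Psi}{\E_{\wt M}(\check\Psi)}=:\PPsi.
$$
The last expression does not involve the sets $X_n$. It remains to prove that $M^\z(p)$ is proportional to $W\cdot\wt M$.

\smallskip
\emph{Step} 2. Take any orthonormal basis $f_1,f_2,\dots$ of $L_+$ and put
$$
\mu_N:=M[\Span\{f_1,\dots,f_N\}],\qquad
\nu_N:=M[\Span\{g,\phi f_1,\dots,\phi f_N\}].
$$
By Proposition \ref{prop:phi}, the functions $g,\phi f_1,\phi f_2,\dots$ are linearly independent and span a dense subspace of $L$. By Lemma \ref{lem:finite}(ii), $\mu_N\to M_+$ and $\nu_N\to M$ weakly.

Let $\om=\{x_1,\dots,x_N\}\subset\Z'(p)$. The matrix of values of $g,\phi f_1,\dots,\phi f_N$ at the points $p,x_1,\dots,x_N$ has first row $(g(p),0,\dots,0)$. So its determinant is
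$$
g(p)\,\phi(x_1)\cdots\phi(x_N)\,\det[f_j(x_i)]_{i,j=1}^N.
$$
By Lemma \ref{lem:finite}(i), the masses of the configurations $\om\cup\{p\}$ and $\om$ are related by
$$
\nu_N(\om\cup\{p\})=\const\cdot\prod_{x\in\om}a(x)\cdot\mu_N(\om),
$$
with a positive constant independent of $\om$.

Since $\log a$ is bounded on $\Z'(p)$ and $\sum_x\rho_{\mu_N}(x)=N$, Proposition \ref{prop:W}(iii) applies to $\mu_N$ with $\om_0=\varnothing$. Thus $\prod_{x\in\om}a(x)$ is proportional to $W^{\mu_N}(\om)$. Summing over $\om$, we find a constant $c_N>0$ such that
\begin{equation}\label{eq:N}
\E_{\nu_N}\bigl(\om(p)F\bigr)=c_N\,\E_{\mu_N}\bigl((1-\om(p))F\,W^{\mu_N}\bigr)
\end{equation}
for every cylinder function $F$ that does not depend on $\om(p)$.

\smallskip
\emph{Step} 3. Let $N\to\infty$. By weak convergence and Proposition \ref{prop:W}(ii), the two expectations in \eqref{eq:N} tend to
$$
\E_M\bigl(\om(p)F\bigr)=K(p,p)\,\E_{M^\z(p)}(F)
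$$
and
$$
\E_{M_+}\bigl((1-\om(p))FW\bigr)=(1-K_+(p,p))\,\E_{\wt M}(FW),
$$
respectively. For $F=1$ both limits are positive. We may therefore eliminate $c_N$ by dividing \eqref{eq:N} by the same equality with $F=1$. In the limit this gives
$$
\E_{M^\z(p)}(F)=\frac{\E_{\wt M}(FW)}{\E_{\wt M}(W)}=\E_{\wt M}(F\,\PPsi).
$$
A finite measure on $\Om(p)$ is determined by the integrals of cylinder functions, so \eqref{eq:main} follows.
\end{proof}

\end{document}
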